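\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rem}[theo]{Remark}}
\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\C{\mathbb{C}}
\def\PP{\mathbb{P}} \def\A{\mathbb{A}}
\def\cF{\mathcal{F}} \def\cD{\mathcal{D}} \def\cP{\mathcal{P}} \def\cV{\mathcal{V}}
\def\fm{\mathfrak{m}}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof :} }

\begin{document}
\title{Real structures in a complex deformation class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :}
We determine the finite lists of closed manifolds which occur as the complete list of real parts in a deformation class of compact complex manifolds. In every dimension at least two, the only condition is that the manifolds be cobordant. For surfaces, the number of real deformation classes having each real part can be prescribed as well.

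\medskip
{\small Keywords : real structure, deformation class, rigidity. Classification AMS : 14P25, 14J10, 32G05.}

\section*{Introduction}

By a {\it real manifold} we mean a compact connected complex manifold $X$ together with an antiholomorphic involution $c_X$, its {\it real structure}. The fixed locus $\R X$ of $c_X$ is the {\it real part}. To classify real manifolds, one fixes a complex deformation class and asks for the list of the real deformation classes inside it, with their real parts. This list is known for curves, for rational surfaces \cite{DK}, for minimal ruled surfaces \cite{We} and for several other families, see the survey \cite{Kh}. For non-rational minimal ruled surfaces, Welschinger finds the unions of tori and Klein bottles that the base curve allows. This paper deals with the inverse problem: which finite lists can be the outcome of such a classification?

\begin{theo}\label{main}
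Let $n\geq2$, $r\geq 1$, and let $M_1,\dots,M_r$ be closed smooth $n$-manifolds, which may be empty, disconnected or diffeomorphic to one another. The following are equivalent.

1. The manifolds $M_1,\dots,M_r$ have the same unoriented cobordism class.

2. There is a deformation class $\cD$ of compact complex $n$-folds such that the real parts of the real structures on the members of $\cD$ are, up to diffeomorphism, exactly $M_1,\dots,M_r$.

Moreover, $\cD$ can then be chosen so that it contains projective manifolds of general type and its real manifolds form exactly $r$ classes under real deformations and small modifications, the $l$-th class having real part $M_l$.
\end{theo}

Deformation classes are taken in the wide sense of \cite{We}. They are generated by proper holomorphic submersions onto the disk, and no fiber is assumed to be K\"ahler. In a real deformation the total space has a real structure which lifts the conjugation of the disk, and one compares the fibers over real points. A {\it small modification} is an equivariant bimeromorphic map between two real manifolds of $\cD$ which is an isomorphism in codimension one and near the real parts. For surfaces it is an isomorphism. Hence:

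\begin{cor}\label{surfaces}
Let $M_1,\dots,M_r$ be closed surfaces. There is a deformation class of complex surfaces containing exactly $r$ real deformation classes, with real parts $M_1,\dots,M_r$, if and only if the Euler characteristics of the $M_l$ have the same parity.
\end{cor}

For $n\geq3$ we do not decide whether small modifications can be dropped from the last sentence of the theorem. The equivalence of 1 and 2 does not involve them.

For $r=1$, theorem \ref{main} strengthens the theorem of Nash and Tognoli \cite{Na,To}: every closed manifold of dimension at least two has a real algebraic model such that no complex deformation and no change of real structure can alter the real part. The closest earlier results known to us are those of Kharlamov and Kulikov \cite{KK}, who found rigid surfaces with no real structure or with only one, and of Catanese \cite{Ca}, who used irrational pencils to exclude real structures from whole components of moduli spaces. As in \cite{KK}, we use Hirzebruch's coverings of exponent five \cite{Hi}, strong rigidity, and real structures which invert the Galois group. The encoding of equations by incidences goes back to von Staudt and Mn\"ev \cite{Mn}. It was applied to rigid divisors by Paranjape \cite{Pa} and, with abelian coverings, to the local structure of moduli spaces by Vakil \cite{Va}. Here we have to control an entire deformation class, all the real structures in it, and their real parts.

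There are three sections. The first one constructs coverings of odd degree which do not change the real part. The second one builds a connected family of such coverings whose real members have real parts $M_1,\dots,M_r$, and whose branch divisors encode the equations of the parameter space. The third one shows that this family accounts for all the real manifolds of its deformation class.

\section{Construction of some particular real manifolds}

\subsection{Configurations of sections}

Let $\Pi=(\PP^1)^{n+1}$, with coordinates $(y,x_1,\dots,x_n)$. The {\it $i$-th plane} is the factor $\PP^1\times\PP^1$ with coordinates $(y,x_i)$. A {\it section} is a constant or M\"obius map $\varphi:\PP^1\to\PP^1$, identified with its graph $x=\varphi(y)$. A {\it configuration} $\Phi$ consists of a finite set $\Phi_i$ of sections in each plane such that:

\begin{itemize}
\item[(C1)] $\Phi_i$ contains the identity and the constants $0,1,2,\infty$, and only the identity and the constant $2$ pass through $(2,2)$;
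\item[(C2)] two sections of $\Phi_i$ can be tangent only at $(\infty,\infty)$;
\item[(C3)] each non-constant section of $\Phi_i$ maps at least three constants of $\Phi_i$ to constants of $\Phi_i$.
\end{itemize}

Let $\Sigma\subset\PP^1$ be the set of values of $y$ at which two sections of the same plane meet. The {\it flats} are the subvarieties $\{x_i=\varphi_i(y),\ i\in I\}$ of $\Pi$, where $I\subset\{1,\dots,n\}$ and $\varphi_i\in\Phi_i$, and their intersections with the hypersurfaces $y=\sigma$, $\sigma\in\Sigma$.

The {\it $i$-th cluster} is the set formed by $x_i$ and the $\varphi(y)$, $\varphi\in\Phi_i$, seen as points of $\PP^1$ over the function field of $\Pi$. Let $\cF$ be the set of non-constant cross-ratios $[a,b,c,d]$ of four points of the same cluster. It contains $y$ and the $x_i$ and is stable under $f\mapsto1-f$.

Let $W$ be a smooth irreducible projective $n$-fold with a finite morphism $\rho:W\to\Pi$ and a non-empty finite set of marked points. We call $W$ {\it adapted} to $\Phi$ if the following hold.

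\begin{itemize}
\item For each marked point $p$, with image $q$, we have $\rho^{-1}(q)=\{p\}$ and $y(q)\neq\infty$, and in each plane at least two sections pass through the projection of $q$.
\item The map $\rho$ is transversal to every flat other than these points $q$.
\end{itemize}

Then $\rho$ is an immersion at $p$, and so it is birational onto a hypersurface.

\begin{lemma}\label{lemmaY}
Let $W$ be adapted to $\Phi$. There is a canonical projective modification $Y\to W$, which is an isomorphism away from the sections, such that $Y$ is smooth, the preimage $D$ of the sections and of the fibers $y=\sigma$, $\sigma\in\Sigma$, has normal crossings, and every $f\in\cF$ is a morphism $Y\to\PP^1$. Moreover:

1. Locally and up to units, the elements of $\cF$ and the equations of the branches of $D$ generate the same multiplicative group.

2. The map $Y\to(\PP^1)^{\cF}$ is quasi-finite outside the singular locus of $D$.
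\end{lemma}

\pf Blow up the intersection points of the sections of the $i$-th plane until they are disjoint, and call the result $S_i$. By (C1) and (C2), each new exceptional curve is met by the sections in at least two points. So $y:S_i\to\PP^1$ is a family of stable pointed rational curves. We use the standard description of such families by cross-ratios \cite{GHP}. The cross-ratios are morphisms on $S_i$ and separate its points. Their zeros and poles lie on sections and singular fibers. They provide local equations of the sections, and of the two branches at each node. For $\sigma\in\Sigma$, a cross-ratio of four sections is a local parameter $t$ at $\sigma$.

Let $Z^0$ be the fiber product of the $S_i$ over $\PP^1$. To a node of a fiber of $S_i$, attach the union $E$ of the components that it separates from the strict transform of the original fiber. Let $Z\to Z^0$ be the blow-up of all the ideals $\mathcal O(-E)+\mathcal O(-E')$ attached to two nodes of different planes over the same point. Consider a point of $Z^0$ whose first $k$ components are the ones lying at nodes. Near it, $Z^0$ is the product of $\{u_1v_1=\dots=u_kv_k=t\}$ with coordinates $w_{k+1},\dots,w_n$, and we have blown up the ideals $(u_i,u_j)$. Up to reordering, the charts of $Z$ have coordinates
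$$u_1,\ u_2/u_1,\ \dots,\ u_k/u_{k-1},\ v_k,\ w_{k+1},\dots,w_n,$$
or $t,w_1,\dots,w_n$ if $k=0$. Thus $Z$ is smooth and satisfies 1. The map $Z\to Z^0$ is an isomorphism where $k\leq1$. Over the points with $k\geq2$, both $u_1$ and $v_k$ vanish. Thus $Z$ satisfies 2.

Let $Y\subset W\times Z$ be the closure of the graph of $W\dashrightarrow Z$. It is finite over $Z$. It remains to see that $Y$ is smooth and that the equations of the boundary branches of $Z$ are part of a coordinate system on $Y$.

At an unmarked point of $W$, choose a section through its image in each plane where there is one, with local equation $z_i$. By transversality, these $z_i$, together with $t$ if $y\in\Sigma$, are part of a coordinate system on $W$. Locally, $Z\to\Pi$ and its boundary are pulled back from the space of these coordinates, and the claim follows.

Near a marked point $p$, the map $Z\to\Pi$ is the blow-up of the ideals $(t,z_i)$ and $(t,z_i,z_j)$. It factors through the blow-up of $q$. For any choice of sections through $q$, any $n$ of the functions $t,z_1,\dots,z_n$ are coordinates at $p$, by transversality to the flats of dimension one. Fix a tangent direction at $p$, and in each plane choose a section tangent to it if there is one. Let $\zeta$ be one of $t,z_1,\dots,z_n$ whose derivative in this direction is non-zero, with $\zeta=t$ if possible. Then $\zeta$ and those of the ratios $t/\zeta$, $z_i/\zeta$ which vanish in this direction are part of a coordinate system on the blow-up of $W$ at $p$. Over the blow-up of $q$, the variety $Z$ and its boundary are locally pulled back from the space of these coordinates, and we conclude as before. $\square$

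\medskip
A family of configurations has {\it constant type} if the sections of each plane stay distinct and keep their degrees, and $\Sigma$ is \'etale over the base. For such a family, with a smooth family of adapted varieties, the construction gives a smooth family of pairs $(Y,D)$. We then index $\cF$ by the cross-ratios on the total space.

\subsection{Coverings of odd degree}

Let $C$ be the Fermat curve $u^5+v^5=1$, mapped to $\PP^1$ by $u^5$. Its Galois group $G\simeq(\Z/5)^2$ is inverted by complex conjugation. For $f\in\cF$, let $C_f$ be either $C$, or a real \'etale cyclic covering of $C$ of odd prime degree whose Galois group is inverted by conjugation. Put $A=\prod_fC_f$, and let $T$ be the normalization of $Y\times_{(\PP^1)^{\cF}}A$.

\begin{lemma}\label{lemmaX}
Suppose that $W$, $\rho$ and all the sections are real, and that $\rho(\R W)$ meets no section. Then $T$ is smooth and has exactly one connected component $X$ invariant under conjugation. Its real part is diffeomorphic to $\R W$. The map $X\to A$ is birational onto its image, contracts no divisor, and is quasi-finite at the points of $\R X$.
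\end{lemma}

\pf By lemma \ref{lemmaY}, each local branch of $T\to Y$ is obtained by taking fifth roots of the equations of the branches of $D$. So $T$ is smooth.

Suppose that an abelian group of odd order acts transitively on a set, and that an involution of this set inverts the action. Then the involution has exactly one fixed point. Indeed the set has odd cardinality, and if $z$ and $gz$ are fixed then $g^2z=z$, so $gz=z$. We apply this first to the coverings $C\to\PP^1$ and then to the $C_f\to C$. It gives a unique invariant component $X$, and a unique real point of $T$ over each point of $\R Y\setminus D$.

Now $\R Y=\R W$ meets $D$ only along disjoint regular levels of $y$. Near such a level, $\R Y$ is a product with an interval and $\R X\to\R Y$ is $\tau\mapsto\tau^5$ on this interval. Replacing $\tau^5$ by a diffeomorphism equal to it near the ends gives a diffeomorphism $\R X\to\R Y$. The last assertion follows from lemma \ref{lemmaY}, since $y$ and the $x_i$ generate the function field of $W$. $\square$

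\section{A family with prescribed real members}

From now on, $M_1,\dots,M_r$ are cobordant. In a family of configurations, the constants are functions on the base. A {\it solution} of the family is a map $c\mapsto c'$ from the set of all these functions to $\PP^1(\C)$ which fixes $0,1,\infty$, is injective on each $\Phi_i$, and satisfies the following rules for finite constants of the same plane.

\begin{itemize}
\item[(R1)] If the line $x+y=s$ is a section and $u+v=u_1+v_1=s$, then $u'+v'=u_1'+v_1'$.
\item[(R2)] If the line $x=\alpha y$ is a section and $\alpha$, $u$, $\alpha u$ are constants, then $(\alpha u)'=\alpha'u'$.
\end{itemize}

\begin{prop}\label{family}
There are a closed subscheme $P$ of an affine space over $\Q$, a smooth geometrically irreducible open set $P^\circ\subset P_\R$ containing $P(\R)$, and over $P^\circ$ a real family of constant type of configurations, with adapted varieties $W$ and marked points $p_j^\pm$, $1\leq j\leq J$, such that:

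1. $P(\R)$ has $r$ components $P_1,\dots,P_r$. Over $P_l$ the hypotheses of lemma \ref{lemmaX} hold, and $\R W$ is diffeomorphic to $M_l$.

2. The $n+1$ projections $W\to(\PP^1)^n$ have the same degree $d$. For all $i,j$, three M\"obius sections $\varphi_{ij1},\varphi_{ij2},\varphi_{ij3}\in\Phi_i$ pass through both points $q_j^\pm=\rho(p_j^\pm)$. Every irreducible hypersurface $H\neq\rho(W)$ of multidegree $(d',\dots,d')$ satisfies $\sum_{j,\pm}\mult_{q_j^\pm}H<2Jd'/d$.

3. The finite constants are polynomials with rational coefficients. Every solution is the evaluation at a unique point of $P(\C)$, whose coordinates are fixed real affine functions of the finite numbers $c'$.
\end{prop}

\subsection{A linear system containing the $M_l$}

\begin{lemma}\label{lemmaV}
There are a smooth geometrically irreducible projective $(n+1)$-fold $\cV$ over a number field $K\subset\R$, and a very ample linear system on $\cV$ with smooth real members $V_1,\dots,V_r$ such that $\R V_l$ is diffeomorphic to $M_l$.
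\end{lemma}

\pf Glue cobordisms from $M_l$ to $M_{l+1}$ cyclically, add a sphere, and take the connected sum of all the components away from the $M_l$. In the resulting closed connected manifold the $M_l$ are hypersurfaces with the same class modulo two. So they are transversal zero sets of sections of one line bundle. By \cite{BT}, every closed manifold has a nonsingular real algebraic model on which all vector bundles are algebraic. Resolving a projective closure gives $\cV$ with a line bundle $\Lambda$. After spreading out over a $\Q$-variety and moving to a nearby real algebraic parameter, both are defined over a real number field. By the Stone--Weierstrass theorem, the given smooth sections are $C^1$-approximated by general real sections of $\Lambda\otimes\mathcal O(2k)$ for $k$ large. $\square$

\medskip
Fix $L=\mathcal O(N)$ with $N$ even and $N\geq4n+10$, so that $L$ separates $1$-jets at any $2n+5$ points. Let $V$ be a smooth member of the system and let $(s_i:s_i')$, $0\leq i\leq n$, be general pencils in $|L|$ on $V$. Let $W\subset V\times\Pi$ be their graph, with its projection $\rho$ to $\Pi$. It is smooth and irreducible, and its projections to $(\PP^1)^n$ have degree $d=L^n\cdot V$. The map $\rho$ is finite. Indeed, vanishing on a given variety of positive dimension imposes at least $N+1$ conditions on a section of $L$. So a fiber of positive dimension over a given point of $\Pi$ imposes more than $\dim\Pi$ conditions on the pencils.

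Put $h=\rho^*\mathcal O(1,\dots,1)$. Choose an odd integer $m_0$ with $dm_0^{n-1}<(m_0-1)^n$, and put $2J=(m_0-1)^nh^n$. Let $\Xi$ be the irreducible variety parametrizing
\begin{itemize}
\item a member $V$ and pencils as above;
\item $2J$ points $p_j^\pm$ outside the base loci, such that $q_j^+$ and $q_j^-$ differ in every coordinate;
\item M\"obius maps $\varphi_{ijk}$, $k=1,2,3$, passing through $q_j^+$ and $q_j^-$ in the $i$-th plane.
\end{itemize}
We give $\Xi$ the $K$-form for which $p_j^+$ and $p_j^-$ are conjugate over $K(\sqrt{-1})$.

Define $\Phi^0$ over $\Xi$ as follows. The constants of the first plane are $0,1,2,\infty$ and the values of the $\varphi_{1jk}$ at $0,1,\infty$. The constants of each other plane are $0,1,2,\infty$ and the values at $0,1,\infty$ of all the $\varphi_{ijk}$ with $i\geq2$. These last values will be denoted by $\lambda$. The non-constant sections of the $i$-th plane are the identity, the $\varphi_{ijk}$, and the lines $x+y=c+1$ for all its finite constants $c$.

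\subsection{General position}

\begin{lemma}\label{generic}
At a general point of $\Xi$, the variety $W$ is adapted to $\Phi^0$ and part 2 of proposition \ref{family} holds.
\end{lemma}

\pf A flat $F$ is determined, up to two choices, by at most $n+2$ sections, and each section depends on at most one pair of marked points. Fix $V$, these marked points, their images and these sections. At most $2n+4$ points are fixed, and the pencils still vary in a linear space. Transversality of $\rho$ to $F$ means that the $n+1$ equations of $W$ vanish transversally on $V\times F$. Away from the fixed points this follows from Bertini's theorem, by the choice of $L$. At a fixed point $p$ the differential of $\rho$ can be prescribed. So if $\rho(p)\in F$, then $\rho$ is in general transversal to $F$ at $p$, unless $F=\{\rho(p)\}$. Applied to $F=\{q_j^\pm\}$, the argument also gives $\rho^{-1}(q_j^\pm)=\{p_j^\pm\}$.

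Let $E$ be the exceptional divisor of the blow-up of the marked points. If these points are the transversal intersection of $n$ members of $|(m_0-1)h|$, then $(m_0-1)h-E$ is base point free and $m_0h-E$ is ample. Hence $m_0h-E$ is ample for general points. Intersecting the strict transform of $\rho^*H$ with $(m_0h-E)^{n-1}$ gives
$$\textstyle\sum_{j,\pm}\mult_{q_j^\pm}H\leq d'm_0^{n-1}h^n<2Jd'/d.\quad\square$$

Put $\varphi_*(y)=(y+2)/(2y+3)$, and let $q_*\in\Pi$ be the point with $y=\sqrt{-1}$ and $x_i=\varphi_*(\sqrt{-1})$ for all $i$. On $V_l$, choose a real section $v$ of $L$ without real zeros, and a complex zero $p_*$ of $v$. Consider the real pencils
$$y=10+\frac{\tau u_0}{v+\tau v_0},\qquad x_i=20+\frac{\tau u_i}{v+\tau v_i},$$
where $\tau>0$ is small and the real sections $u_i,v_i$ are general subject to $\rho(p_*)=q_*$. Then $\R W=\R V_l$, and $\rho(\R W)$ is close to $(10,20,\dots,20)$. Taking all $p_j^+=p_*$ and all $\varphi_{ijk}=\varphi_*$ defines a real point $\xi_l\in\Xi$.

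\begin{lemma}\label{lemmaP}
There is a smooth geometrically irreducible affine $K$-subvariety $\cP\subset\Xi$ of dimension at least two, with real points as close as we wish to each $\xi_l$, on which the conclusions of lemma \ref{generic} hold and the $\varphi_{1jk}$ are fixed elements of $PGL_2(\Q)$.
\end{lemma}

\pf Let $\Xi\to\Theta$ record the projections of the $q_j^\pm$ to the first plane and the $\varphi_{1jk}$. The variety $\Theta$ is rational over $\Q$, and $\Theta(\Q)$ is dense in $\Theta(\R)$. The points $\xi_l$ have the same image in $\Theta$, and the map is a submersion there, because $(y,x_1)$ is a submersion at $p_*$. We take for $\cP$ a small affine open set of the fiber over a general rational point near this image.

We have to check that a general fiber is irreducible. Given $V$ and the pencils, each marked point is to be chosen in a fiber of $(y,x_1)$. For $n\geq3$ these fibers are irreducible by Bertini's theorem. For $n=2$, each marked point defines an irreducible covering of the vector space of pencils on $V$, branched along a hypersurface. These hypersurfaces have no common component, since the members of a pencil at two distinct parameters are independent. The fundamental group of their complement is generated by meridians, so the monodromy is transitive on the product of the fibers. $\square$

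\medskip
We may also assume that on $\cP$ the $\varphi_{ijk}$ of each plane are distinct and pairwise transversal, and pass through no $q_{j'}^\pm$ with $j'\neq j$. For $\eta>0$, an {\it $\eta$-refinement} of $\Phi^0$ is obtained by adding to the planes finitely many real sections of the following kinds, where $c$ is a finite constant of $\Phi^0$ in the same plane:
$$x=\tilde c\ \ (|\tilde c-c|<\eta),\qquad x=\alpha y\ \ (|\alpha-1|<\eta),\qquad x+y=s\ \ (|s-c-1|<\eta).$$

\begin{lemma}\label{refine}
There are $\eta>0$ and disjoint non-empty relatively compact open sets $U_l\subset\cP(\R)$ such that, over $U_l$, the real part $\R W$ is diffeomorphic to $M_l$, and for every $\eta$-refinement, (C1) and (C2) hold, $W$ is adapted and $\rho(\R W)$ meets no section.
\end{lemma}

\pf Fix $\mu_*\in\cP(\R)$ near $\xi_l$. Its finite constants lie in $[0,2]$, so its lines $x+y=s$ have $1\leq s\leq3$. The graph of $\varphi_*$ is transversal to these lines and to the identity. Neither this graph nor these lines contain $(2,2)$, and no section comes near $(10,20)$. Two sections of a refinement which are close to the same section of $\Phi^0$ are both constant, both of the form $\alpha y$, or both of the form $s-y$. They can only meet over $0$ and $\infty$. This gives (C1), (C2) and the assertions on $\R W$.

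Suppose that adaptedness fails along a sequence of parameters tending to $\mu_*$, with $\eta\to0$. By the preceding remarks, the offending flats $F_\nu$ subconverge to a flat $F$ of $\Phi^0(\mu_*)$ of the same dimension. Transversality is open, so $F$ is one of the points $q_j^\pm$. The only sections near this point are the $\varphi_{ijk}$, since the projections of $q_*$ lie on no real constant, no real line $x+y=s$, and not on the diagonal. So $F_\nu$ is a point of a flat of dimension one $\{x_i=\varphi_{ijk_i}(y),\ 1\leq i\leq n\}$. By transversality, the only point of $W$ near $p_j^\pm$ which maps to this flat is the marked point itself. Hence $F_\nu$ is its image, a contradiction. $\square$

\subsection{Encoding the equations}

\noindent{\bf Proof of proposition \ref{family} :}
Embed $\cP$, seen as a $\Q$-scheme, as a closed subscheme of an affine space whose coordinates $\mu$ include the functions $\lambda$. We will refine $\Phi^0$ in the first two planes.

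Say that a function $w$ is {\it recorded} if $1+w$ is a constant of the second plane. For a solution, put $w^\flat=(1+w)'-1$. To perform an addition $w_1+w_2$ of recorded functions, we record the sum and add the line $x+y=2+w_1+w_2$. By (R1), $(w_1+w_2)^\flat=w_1^\flat+w_2^\flat$. A subtraction is an addition read backwards. To perform a multiplication, we record $w_1w_2$, perform the additions giving $w_1+w_2+w_1w_2$, and add the line $x=(1+w_1)y$. By (R2), $(w_1w_2)^\flat=w_1^\flat w_2^\flat$.

\medskip
{\bf First step : the equations of $\cP$.} Let $\varepsilon>0$ be small and rational, and put $\nu=\varepsilon\mu$. Record $\varepsilon$ and the coordinates of $\nu$. Compute from them the non-constant monomials of degree at most $2r$ in $\nu$. Compute also $\varepsilon^{\deg Q}Q(\nu/\varepsilon)$, for $Q$ in a finite set of integral equations of $\cP$. Finally, add the line $x=(1+\varepsilon)y$ and, for each $\lambda$, the constant $(1+\varepsilon)\lambda$ and the line
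\begin{equation}\label{import}
x+y=1+(1+\varepsilon)\lambda=\lambda+(1+\varepsilon\lambda).
\end{equation}
All recorded functions are $O(\varepsilon)$ on the $U_l$. We fix $\varepsilon$ so that we have an $\eta/2$-refinement there.

\medskip
{\bf Second step : cutting out $r$ spheres.} We now record a polynomial of degree $2r$ in $\nu$. Each coefficient is split into five summands, a device borrowed from the secret sharing of \cite{ISW}. Take variables $a=(a_{\fm,\beta})$, where $\fm$ runs over the monomials of degree at most $2r$ and $1\leq\beta\leq5$. Record them, and compute
$$\Omega(\mu,a)=\sum_{\beta=1}^5\sum_{\fm}a_{\fm,\beta}\,\fm(\nu)$$
term by term, with $\beta$ increasing. The functions recorded in this step fall into five {\it blocks}, according to $\beta$. Let $B$ consist of $2$, $1+\varepsilon$, the $1+a_{\fm,\beta}$, $1+\Omega$, and the values of the $\varphi_{1jk}$ at $0,1,\infty$. Add to the first plane the constants $b\in B$ and the lines $x+y=b+1$. Call the result $\Phi^1$.

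Over the irreducible space of pairs $(\mu,a)$, the type of $\Phi^1$ changes only where two sections or two points of $\Sigma$ come together, or a section degenerates. Each such event involves at most four sections, and it is detected by a polynomial in their coefficients, such as a subresultant. Each section depends on $\mu$ and on at most one function from the blocks. So the type is constant outside the zeros of finitely many non-zero functions $\Delta(\mu,a)$, each of which is a polynomial in $\mu$ and in at most four functions from the blocks.

Choose $\mu_l\in U_l$ such that no $\Delta(\mu_l,\cdot)$ vanishes identically. For $\gamma>0$ small, put $F_0(\nu)=\gamma\prod_l|\nu-\varepsilon\mu_l|^2$. Let $\mathcal A$ be the affine space of those $a$ for which the polynomial $\Omega(\cdot,a)-F_0$ is constant. We claim that no $\Delta(\mu_l,\cdot)$ vanishes identically on $\mathcal A$.

Indeed, take any $a$ with $\Delta(\mu_l,a)\neq0$, and a block that $\Delta$ does not involve. Change the coefficients of this block so that the total polynomial becomes $\Omega(\mu_l,a)+F_0$. As $F_0(\varepsilon\mu_l)=0$, the sum of the terms of this block at $\mu_l$ is unchanged. So are the functions of the other blocks at $\mu_l$, and so is $\Delta$. This proves the claim.

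Choose a small general real point of $\mathcal A$, with $\Omega=\omega_0+F_0$. On the real points of the $\Q$-scheme $\cP$, the function $F_0$ is proper and non-negative, and its zeros $\mu_l$ are non-degenerate minima. Take $\omega$ slightly larger than $\omega_0$, and then move $(a,\omega)$ to a very close general rational point. Put
$$P=\{\mu\in\cP\mid\Omega(\mu,a)=\omega\}.$$
Then $P(\R)$ consists of $r$ small spheres $P_l\subset U_l$ of positive dimension, on which no $\Delta$ vanishes. By Bertini's theorem, the part of $P_\R$ lying over the given embedding $K\subset\R$ is smooth and geometrically irreducible. On $P$, the elements of $B$ are rational numbers in $]0,2]$, and the first plane does not vary.

\medskip
{\bf Third step : fixing the numbers $b\in B$.} Let $m$ be a large integer such that all the $mb$ are integers, and let $\delta=1/m$. Add to the first plane the constants $e_k=1+k\delta^2$, $0\leq k\leq2m+1$, and $(1+\delta)b$, $b\in B$. Add also the lines
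$$x+y=2e_k\ \ (1\leq k\leq 2m),\qquad x=(1+\delta)y,\qquad x+y=1+(1+\delta)b=b+e_{mb}.$$
This is the final configuration $\Phi$. It satisfies (C3) by construction, and over $P(\R)$ it is an $\eta$-refinement of $\Phi^0$.

The new points of $\Sigma$ do not depend on $\mu$. As $m\to\infty$, they approach the finite set $\Sigma_1$ contributed by the first plane of $\Phi^1$. Near the compact set $P(\R)$, each point of $\Sigma$ coming from another plane either is identically a point of $\Sigma_1$ or stays away from $\Sigma_1$. So for $m$ large, $\Phi$ has constant type near $P(\R)$. With lemmas \ref{generic} and \ref{refine}, we get a Zariski open set $P^\circ\supset P(\R)$ over which 1 and 2 hold.

Consider now a solution. By (R1), $e_k'=1+k\delta_1$ for some $\delta_1\neq0$. Since $e_m=1+\delta$ and $e_m^2=e_{2m+1}$, rule (R2) gives $m^2\delta_1^2=\delta_1$. Hence $e_k'=e_k$. The two rules then give $1+(1+\delta)b'=b'+1+\delta b$, that is $b'=b$. In particular $\varepsilon^\flat=\varepsilon$, $a^\flat=a$ and $\Omega^\flat=\omega$. The computations of the first two steps show that $\mu'=\nu^\flat/\varepsilon$ belongs to $P(\C)$, and that $w^\flat=w(\mu')$ for each recorded $w$. Finally, (\ref{import}) gives $\lambda'=\lambda(\mu')$. This proves 3. $\square$

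\section{Deformation classes of real structures}

\subsection{The class $\cD$}

For $\mu\in P(\R)$, let $X_\mu$ be the real manifold given by lemma \ref{lemmaX}. These manifolds lie in a single complex deformation class $\cD$. Indeed, the $T$ form a smooth family over $P^\circ$. As in lemma \ref{lemmaX}, its total space has an invariant connected component, of odd degree over the total space of the $Y$. The fiber of this component over a real point contains an invariant component of $T$, which must be $X_\mu$. In the same way, the $X_\mu$ with $\mu\in P_l$ lie in a single real deformation class.

Fix $\mu_0\in P(\R)$, put $X=X_{\mu_0}$, and let $\psi_f:X\to C$ be the map lying over $f\in\cF$. We still have to choose the curves $C_f$. They will prevent a real structure from permuting our functions. Call {\it distinguished} the functions
$$y,\qquad x_i,\qquad \frac{x_i-c}{y-c}\quad(c\text{ a finite constant of }\Phi_i).$$
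They belong to $\cF$ and are pairwise algebraically independent. We take $C_f=C$ for the other $f$. Let $K_f\subset H^1(X;\C)$ be the kernel of the cup product with the class of a fiber of $f$.

\begin{lemma}\label{marking}
The curves $C_f$, for $f$ distinguished, can be chosen so that:

1. The $K_f$ have pairwise distinct dimensions.

2. Every subspace of $H^1(X;\C)$ of dimension at least $\frac12\min_f\dim K_f$ on which the cup product vanishes contains a non-zero element of some $K_f$.

3. If $g\in G$ and $g\circ\psi_f$ lifts to $C_f$, then $g=1$.
\end{lemma}

\pf Let $\widetilde X$ be the manifold obtained when all $C_f=C$. Let $b=b_1(\widetilde X)$, and let $\widetilde X\to B_f$ be the Stein factorization of $f$. We choose large distinct primes $p_f$, and define $C_f$ by an anti-invariant class $\chi_f\in H^1(C;\Z/p_f)$. These classes form a space of dimension six, whereas the eigenspaces of the elements $g\neq1$ of $G$ have dimension at most four. So we can take $\chi_f$ outside all these eigenspaces. For $p_f$ large, $H^1(C;\Z/p_f)$ injects in $H^1(\widetilde X;\Z/p_f)$. Thus $X\to\widetilde X$ is \'etale with group $\prod\Z/p_f$, and the kernel of $\psi_f^*$ modulo $p_f$ is spanned by $\chi_f$. This gives 3.

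We use the following theorem \cite{Be,Sim,Ar}. The characters $\chi$ of $\pi_1(\widetilde X)$ with $H^1(\widetilde X;\chi)\neq0$ form a finite union of torsion points and of torsion translates of tori pulled back by fibrations onto curves. For all but finitely many characters $\chi$ of the base $B$ of such a fibration, $H^1(\widetilde X;\chi)=H^1(B;\chi)$.

Tori coming from distinct fibrations have finite intersection. If the primes are large, a character of $\prod\Z/p_f$ which lies in a translate of one of these tori lies in the torus itself, and so do its components, which are powers of it. Hence it has at most one non-trivial component. Therefore
$$H^1(X;\C)=H^1(\widetilde X;\C)\oplus\bigoplus_fN_f,$$
where $N_f$ is the sum of the $H^1(B_f;\chi)$ over the non-trivial characters of $\Z/p_f$. We have $N_f\subset K_f\subset N_f\oplus H^1(\widetilde X;\C)$. Choose the primes so that the dimensions of the $N_f$ exceed $2b+4$ and differ pairwise by more than $b$. This gives 1.

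A subspace as in 2 contains two independent elements $\alpha=\sum\alpha_f$ and $\beta=\sum\beta_f$ of $\bigoplus N_f$. For $f\neq f_1$, the cup product is injective on $N_f\otimes N_{f_1}$, because $X$ maps onto the product of the two base curves. Separating $\alpha\cup\beta=0$ by characters gives $\alpha_f\otimes\beta_{f_1}=\beta_f\otimes\alpha_{f_1}$. If $\alpha$ had two non-zero components, $\beta$ would be proportional to $\alpha$. So $\alpha$ lies in some $N_f$. $\square$

\subsection{The parameter of a member of $\cD$}

Let $X'\in\cD$. A chain of deformations gives a diffeomorphism between $X'$ and $X$, by which we transport maps and cohomology classes.

A {\it gate} is a set of five points of a cluster, consisting of $x_i$ and four sections with non-constant cross-ratio. It defines a dominant rational map from $X$ to the moduli space $M_{0,5}$. Let $S$ be the covering of $\overline M_{0,5}$ obtained by taking the fifth roots of all cross-ratios. By Hirzebruch \cite{Hi}, $S$ is a smooth compact quotient of the ball. It contains no rational curve, so each gate gives a surjective morphism $X\to S$. The maps $\psi_f$ of the cross-ratios of the gate factor through it. Every $f\in\cF$ occurs in some gate.

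\begin{prop}\label{siu}
Every $X'\in\cD$ is Moishezon and of general type. On $X'$, the map to $S$ of each gate is homotopic to a holomorphic map, and each $\psi_f$ is homotopic to a unique holomorphic map $\psi_f'$.
\end{prop}

\pf Siu's theorem \cite{Siu} states that a continuous map from a compact K\"ahler manifold to $S$ which is non-zero on $H^4(S;\R)$ is homotopic to a holomorphic or antiholomorphic map. As $S$ is aspherical and has no rational curve, this extends to manifolds bimeromorphic to K\"ahler ones. A member of $\cD$ of this kind thus has a generically finite holomorphic map onto $C^n$, given by the $\psi_{x_i}$ up to conjugation. So it is Moishezon, of general type, and has $n$ holomorphic $1$-forms with non-zero product.

Consider a deformation over the disk with one such fiber. The $\partial\bar\partial$-lemma and the Hodge numbers persist on nearby fibers, and hence so do these $n$ forms. The Albanese maps of the nearby fibers are then generically finite, so these fibers are bimeromorphic to K\"ahler manifolds. By the above they are of general type. By upper semicontinuity of the plurigenera, all the fibers over the disk are of general type, hence Moishezon. So Siu's theorem applies to every member of $\cD$.

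The Hodge decomposition of $H^1$ varies continuously along each deformation. Hence $\psi_f^*H^{1,0}(C)$ stays in $H^{1,0}$, which excludes antiholomorphic maps. Finally, $\psi_f'$ is determined by the pulled back holomorphic forms, through the canonical embedding of $C$, and these forms are determined by their classes. $\square$

\medskip
Let $f':X'\to\PP^1$ be the function below $\psi_f'$. Algebraic dependence among these functions, and the degree of the map to $(\PP^1)^n$ given by $n$ of them, are read from cup products. So they are the same on $X'$ as on $X$.

\begin{lemma}\label{param}
There is a solution $c\mapsto c'$ such that each $f'$ is given by the same cross-ratio as $f$, after the following substitutions: $y$, $x_i$ and $c$ become $y'$, $x_i'$ and $c'$, and a M\"obius section $\varphi$ becomes a M\"obius map which sends $c'$ to $\varphi(c)'$ whenever $c$ and $\varphi(c)$ are constants of its plane.
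\end{lemma}

\pf Fix a cluster and write $x=x_i$. Each gate gives five distinct points of $\PP^1$ over $\C(X')$, up to a projective transformation, whose cross-ratios are the corresponding $f'$. We first assemble these points.

Place three distinct points labelled $x,y,2$, and place every other point $a$ by means of $[x,y,2,a]'$. By (C1), for two other sections $a,b$ the cross-ratio $[y,2,a,b]$ degenerates at $y=2$, so it is not constant. Thus $\{x,y,2,a,b\}$ is a gate. So the placed points are distinct, and they have the right cross-ratios within these gates.

For three other sections $a,b,c$, one of $[y,a,b,c]$ and $[2,a,b,c]$ is non-constant, since $[y,2,a,b]$ is. So $\{x,z,a,b,c\}$ is a gate for $z=y$ or $z=2$. Its point of $M_{0,5}$ is determined by $[x,z,a,b]'$ and $[x,z,a,c]'$, so $[x,a,b,c]$ takes the right value too. A non-constant $[a,b,c,d]$ is treated in the same way with the gate $\{x,a,b,c,d\}$.

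Now normalize so that the points labelled $0,1,\infty$ are $0,1,\infty$. The points labelled $x$ and $y$ become $x'$ and $y'$. Let $c'$ be the point labelled by another constant $c$. Since $x/c$ and $x$ are algebraically dependent, $c'$ is algebraic over $\C(x')$. Likewise it is algebraic over $\C(y')$. As $x'$ and $y'$ are independent, $c'\in\C$. The formula $c'=y'/(y/c)'$ shows that $c'$ does not depend on the plane.

If $\varphi$ maps three constants $c_1,c_2,c_3$ to constants, then $[\varphi(y),\varphi(c_1),\varphi(c_2),\varphi(c_3)]$ and $[y,c_1,c_2,c_3]$ are the same element of $\cF$. With (C3), this gives the assertion on $\varphi$. A line $x=\alpha y$ becomes a map fixing $0$ and $\infty$, whence (R2). A line $x+y=s$ becomes an affine map exchanging $u'$ and $v'$ whenever $u+v=s$. An affine map which exchanges two distinct points is a reflection, whence (R1). $\square$

\medskip
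By proposition \ref{family}, this solution comes from a point $\mu(X')\in P(\C)$. This point varies continuously in deformations, because holomorphic $1$-forms with fixed classes do, and they determine the $\psi_f'$. The next lemma shows that it does not depend on the chain of deformations.

\begin{lemma}\label{invariance}
Let $X',X''\in\cD$, with functions $f',f''$ and solutions $c',c''$. If $g:X'\dashrightarrow X''$ is bimeromorphic, then $f''\circ g=f'$ for all $f\in\cF$, and $\mu(X'')=\mu(X')$. If $g$ is an antiholomorphic isomorphism, then $f''\circ g=\overline{f'}$ and $\mu(X'')=\overline{\mu(X')}$.
\end{lemma}

\pf The second case is proved like the first, after conjugating the $f''$ and the $c''$.

The space $K_f$ is a Hodge substructure of $H^1(X';\C)$. Integrating $\alpha\wedge\bar\alpha$ along the fibers on a K\"ahler model shows that a holomorphic form $\alpha$ lies in $K_f$ if and only if it vanishes on the fibers of $f'$. So $K_f$ is the first cohomology of the base of the Stein factorization of $f'$.

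Let $f$ be distinguished. The base of the Stein factorization of $f''\circ g$ has genus $\frac12\dim K_f$. By lemma \ref{marking}, one of its non-zero holomorphic forms lies in $K_{f_1}$ for some distinguished $f_1$. Then $f''\circ g$ and $f_1'$ define the same fibration, and $f_1=f$ by comparing genera.

Write $x,y$ for $x_i',y'$, and use them as two local coordinates at a general point. We have shown that $x_i''\circ g=u(x)$ and $y''\circ g=v(y)$, and that $(u-c'')/(v-c'')$ is a function of $(x-c')/(y-c')$ for each finite constant $c$. Taking logarithmic differentials and separating the variables gives
$$\frac{du}{u-c''}=k_c\frac{dx}{x-c'},\qquad\frac{dv}{v-c''}=k_c\frac{dy}{y-c'},\qquad k_c\in\C^*.$$
The equations for $c=0$ and $c=1$ give $(u-1)/u=(k_0/k_1)(x-1)/x$. So $u$ is a M\"obius map fixing $0$ and $1$. It fixes $\infty$ too, by the equation for $c=0$. Hence $u=x$, and likewise $v=y$. The other equations then give $c''=c'$, and lemma \ref{param} concludes. $\square$

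\subsection{The realization theorem}

\begin{prop}\label{real}
Let $c_{X'}$ be a real structure on $X'\in\cD$. Then $\mu=\mu(X')$ belongs to $P(\R)$, and $(X',c_{X'})$ is related to $X_\mu$ by a small modification.
\end{prop}

\pf By lemma \ref{invariance}, $\mu$ and all the $f'$ are real. In particular $\mu\in P^\circ$ and $X_\mu\in\cD$. From now on, $W$ and $\Phi$ are those of the parameter $\mu$.

\medskip
{\bf First step : the image in $\Pi$.} The map $(y',x_1',\dots,x_n')$ sends $X'$ onto a hypersurface $H$, with some degree $e'$. Let $e$ be the degree of $X_\mu\to W$. Comparing the degrees of the projections to $(\PP^1)^n$, we see that $H$ has multidegree $(d',\dots,d')$, where $e'd'=ed$.

Fix $j$, and consider the $n$ functions $[x_i,\varphi_{ij1},\varphi_{ij2},\varphi_{ij3}]\in\cF$. In coordinates in which $q_j^+=(0,\dots,0)$ and $q_j^-=(\infty,\dots,\infty)$, they are M\"obius functions of the $x_i/y$. Their general common level is a smooth curve of multidegree $(1,\dots,1)$, passing through $q_j^+$ and $q_j^-$ in general directions. So on $H$ they define a map of degree $(n+1)d'-\sum_\pm\mult_{q_j^\pm}H$. On $\rho(W)$ this degree is $(n+1)d-2$. The degrees on $X'$ and on $X_\mu$ are equal, so
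$$\mult_{q_j^+}H+\mult_{q_j^-}H=2e/e'=2d'/d.$$
Summing over $j$ and using part 2 of proposition \ref{family}, we get $H=\rho(W)$, and then $e'=e$.

\medskip
{\bf Second step : the covering.} Each $\psi_f'$ lifts to $C_f$, since $\psi_f$ does. We can choose a real lift of $f'$ to $C_f$. Indeed, $\overline{\psi_f'\circ c_{X'}}=g\circ\psi_f'$ for some $g\in G$. If $f$ is not distinguished, we compose $\psi_f'$ with the square root of $g$. If $f$ is distinguished, then $g\circ\psi_f'$ lifts to the real curve $C_f$, so $g=1$ by lemma \ref{marking}. We then make the same correction in the Galois group of $C_f\to C$.

These lifts define a real morphism $X'\to A$. By lemma \ref{param} and the first step, it induces a dominant real rational map from $X'$ to a component of $T$. This component is invariant, so it is $X_\mu$. The map has degree $e'/e=1$.

\medskip
{\bf Third step : the model.} Let $\overline X$ be the normalization of the image of $X_\mu$ in $A$. Both $X'$ and $X_\mu$ have birational morphisms to $\overline X$, and the second one contracts no divisor. Take a smooth model dominating both. Its divisors which are exceptional over $X'$ are exceptional over $\overline X$, hence over $X_\mu$. Each exceptional divisor adds one to the second Betti number, and $b_2(X')=b_2(X_\mu)$. So the two sets of exceptional divisors coincide, and $X'\to\overline X$ contracts no divisor either. By purity of the exceptional locus, it is an isomorphism over the smooth part of $\overline X$.

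By lemma \ref{lemmaX} and Zariski's main theorem, $X_\mu\to\overline X$ is an isomorphism near $\R X_\mu$. The general points of $\R X'$ map to the image of $\R X_\mu$. This image is compact, so all the points of $\R X'$ do. Hence $X'\dashrightarrow X_\mu$ is an isomorphism between neighborhoods of the real parts. $\square$

\medskip
\noindent{\bf Proof of theorem \ref{main} and corollary \ref{surfaces} :}
By Conner and Floyd \cite[\S24]{CF}, a real manifold $X$ satisfies $[X]=[\R X]^2$ in the unoriented cobordism ring. This is a polynomial ring over $\Z/2$, so $[X]$ determines $[\R X]$. Hence 2 implies 1.

Conversely, assume 1 and let $\cD$ be as above. It contains the projective manifolds $X_\mu$, which are of general type and have real part $M_l$ for $\mu\in P_l$. By proposition \ref{real}, every real manifold of $\cD$ is a small modification of one of them. This proves 2. The $X_\mu$ with $\mu\in P_l$ lie in one real deformation class. The point $\mu(X')\in P(\R)$ is continuous in real deformations and is preserved by small modifications, so the index $l$ is an invariant. There are therefore exactly $r$ classes. The corollary follows, since the cobordism class of a closed surface is given by the parity of its Euler characteristic. $\square$

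\begin{rem}
For $r\geq2$, rigid manifolds of general type cannot realize all these lists. Let $X$ have a finite automorphism group and two non-conjugate real structures, one of which, $c_X$, has real points. By Sylow's theorem, $\langle c_X\rangle$ is not a Sylow subgroup of the group of holomorphic and antiholomorphic automorphisms. So $c_X$ commutes with a holomorphic involution, which acts non-trivially on $\R X$. Theorem \ref{main} requires no symmetry of the $M_l$.
\end{rem}

\end{document}
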